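\documentclass[12pt]{amsart}
\title[Local rigidity of carpet Julia sets]{Local rigidity of Sierpi\'nski carpet Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\hC{\widehat{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\Hp{{\mathbb H}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cP{{\mathcal P}}
\newcommand\cH{{\mathcal H}}
\newcommand\dee{\partial}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\osc{\operatorname{osc}}
\newcommand\im{\operatorname{Im}}
\renewcommand\:{\colon}
\newcommand\no{\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We prove rigidity theorems for Sierpi\'nski carpet Julia sets that allow recurrent critical points and parabolic cycles. Suppose that there are no Siegel discs, and that the carpet has measure zero and peripheral circles of square-summable diameters. Then its quasiconformal symmetries form a finite group. In the absence of parabolic cycles, every locally defined quasisymmetry is conformal or anticonformal in a coordinate determined by the dynamics. The hypotheses hold for all carpet Julia sets of topological Collet--Eckmann maps and of maps with no recurrent critical point in the Julia set. No uniformization by round carpets is used.
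\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

\no
A \emph{carpet} is a subset of the Riemann sphere that has empty interior and can be written as
$$
S=\hC\setminus\cup_{i\in\N}Q_i,
$$
where the $Q_i$ are Jordan domains with pairwise disjoint closures and with spherical diameters tending to 0. We call the domains $Q_i$ the \emph{holes} of $S$, and their boundaries its \emph{peripheral circles}. We say that $S$ is \emph{thin} if it has measure zero and
$$
\sum_{i\in\N}\diam(Q_i)^2<\infty.
$$
A carpet of measure zero is thin if its peripheral circles are uniform quasicircles. Thinness itself gives no control of the shapes of the holes or of the distances between them.

An embedding $h$ of one metric space into another is $\eta$-\emph{quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if
$$
|x-y|\le t|x-z|\quad\text{implies}\quad |h(x)-h(y)|\le\eta(t)|h(x)-h(z)|.
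$$
It is \emph{locally quasisymmetric} if it is quasisymmetric near each point. Quasiconformal maps and M\"obius transformations are allowed to reverse orientation. By a \emph{carpet map} we mean a rational map $f$ without Siegel discs whose Julia set $J(f)$ is a carpet.

Merenkov~\cite{Me14} proved uniqueness theorems for conformal maps between locally porous relative Schottky sets, with the rigidity of carpet Julia sets as the goal. Bonk, Lyubich and Merenkov~\cite{BLM16} combined them with Bonk's uniformization theorem~\cite{Bo11}. They showed that a quasisymmetric map between carpet Julia sets of postcritically finite maps is M\"obius, and that such a Julia set has finitely many quasisymmetries. Qiu, Yang and Zeng~\cite{QYZ19} extended this to semi-hyperbolic maps whose critical orbits accumulate on no peripheral circle; for the M\"obius conclusion the critical orbits in the Fatou sets have to be finite. The recent papers~\cite{GYZ26, Me26, MS26} develop the postcritically finite case further. This method needs a carpet that can be made round, and that is a real restriction. A parabolic point creates cusps. Even for semi-hyperbolic maps, the separation hypothesis of Bonk's theorem fails once a critical orbit accumulates on a peripheral circle~\cite[Theorem~1.2]{QYZ19}.

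In this paper we prove rigidity with no hypothesis on the critical orbits in the Julia set. Let $f$ and $g$ be carpet maps, and let $J(f)$ be thin. Our main results are the following.
\begin{itemize}
\item If all critical points in the two Fatou sets have finite orbits, then every locally quasisymmetric homeomorphism between open subsets of $J(f)$ and $J(g)$ extends conformally or anticonformally near each point. A quasisymmetric map of $J(f)$ onto $J(g)$ is M\"obius. For general maps without parabolic cycles the same holds after a quasiconformal change of coordinates; see Theorem~\ref{T:Loc}.
\item Every quasisymmetric map $\xi$ of $J(f)$ onto $J(g)$ satisfies an equation $g^{m+l}\circ\xi=g^m\circ\xi\circ f^n$, and the group of quasisymmetries of $J(f)$ is finite. Here parabolic cycles are allowed, but in their presence we consider only maps that extend quasiconformally to $\hC$; see Theorem~\ref{T:Dyn} and Corollary~\ref{C:Fin}.
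\item A carpet Julia set is thin if the map is topological Collet--Eckmann, or if it has no recurrent critical point in the Julia set. The latter class contains all semi-hyperbolic and all geometrically finite maps. More generally, measure zero suffices if no recurrent critical orbit accumulates on a peripheral circle; see Theorem~\ref{T:Cl}.
\end{itemize}
The local statement appears to be new even for postcritically finite maps. We do not treat Siegel discs or carpets of positive measure, both of which occur~\cite{FY20}. For positive measure, the first result would imply the absence of invariant line fields. We also do not know whether every carpet Julia set of measure zero is thin.

The main new step is Theorem~\ref{T:Un}, a uniqueness theorem along one peripheral circle. As in~\cite[Theorem~4.1]{Me14}, we rescale a map by its own displacement. We then average a test function over the iterates of this map to find a periodic hole, and show that such a hole forbids any motion along the circle. The energy we use derives from the carpet modulus of Bonk and Merenkov~\cite{BM13} and was studied by Ntalampekos~\cite{Nt20}, who also used square-summable diameters as a hypothesis for uniformization~\cite{Nt23}. The passage from uniqueness to the finiteness of a family of dynamical rescalings is due to Levin~\cite{Le90} and, for carpets, to~\cite{Me14, BLM16}.

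\section{Carpet Julia sets and collars}\label{S:Coll}

\no
We write $B(p,r)$ and $\overline B(p,r)$ for open and closed Euclidean discs, $\D$ for the unit disc, and $\Hp$ for the upper half-plane. Julia sets are normalized so that $\infty$ lies in a hole, and they carry the Euclidean metric.

\begin{lemma}\label{L:Top}
A homeomorphism between open subsets of two carpets maps each arc of a peripheral circle into a peripheral circle. It maps each peripheral circle contained in its domain onto a peripheral circle.
\end{lemma}
\no
\emph{Proof.}
Every carpet is homeomorphic to one with round holes, by a map that preserves peripheral circles~\cite{Wh58}. Hence~\cite[Lemma~3.1]{Me14} shows that a point lies on a peripheral circle if and only if its image does. An arc cannot be split into countably many, and at least two, disjoint non-empty closed sets. Both statements follow.
\qed

\medskip

Let $f$ be a carpet map. The holes of $J(f)$ are the Fatou components. A Riemann map identifies the closure of each hole with $\overline\D$; we call this the \emph{internal coordinate}. In internal coordinates $f\:\overline Q\to\overline{f(Q)}$ is a finite Blaschke product, of degree $k_Q$, say. The finitely many holes with $k_Q\ge2$ are called \emph{critical}.

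By Sullivan's theorem every hole is eventually periodic. Our results allow us to replace $f$ by an iterate, and so until Section~\ref{S:Appl} we assume that all periodic holes are fixed. A fixed hole is an attracting or a parabolic basin, and hence critical. Any hole is called \emph{attracting} or \emph{parabolic} according to the fixed hole on which it lands.

Since the closures of holes are disjoint, the set $f^{-1}(\overline{f(Q)})$ coincides with $\overline Q$ in a neighborhood of $\overline Q$. A Blaschke product is injective near each point of the unit circle. It follows that $f$ has no critical points on peripheral circles.

Now let $Q$ be a fixed hole and $k=k_Q$. Let $\psi\:\overline\D\to\hC\setminus Q$ be a Riemann map such that $\psi(0)$ lies in a hole and $\psi(1)$ is fixed by $f$. We set $\Psi(z)=\psi(e^{2\pi iz})$ and call
$$
Y=\Psi^{-1}(J(f))\subseteq\overline\Hp
$$
the \emph{collar} of $Q$. It is a closed 1-periodic set that contains $\R$. Its \emph{holes} are the bounded components of $\Hp\setminus Y$; the only unbounded component has positive distance from $\R$. The holes are Jordan domains with closures in $\Hp$. Up to integer translations, only finitely many of them have diameter greater than a given positive number.

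Near $\R$, the map $f$ lifts to a map $E$ with $\Psi\circ E=f\circ\Psi$, $E(0)=0$, and $E(z+1)=E(z)+k$. By reflection, $E$ is holomorphic in a strip around $\R$. It preserves the upper side of $\R$, so $E'>0$ on $\R$. This is the external map of Douady and Hubbard~\cite{DH85}. The next lemma holds for parabolic holes too.

\begin{lemma}\label{L:Exp}
There is $n\in\N$ such that $(E^n)'\ge3$ on $\R$.
\end{lemma}
\no
\emph{Proof.}
A $C^2$ circle map of degree at least two is expanding if it has no critical points and all its periodic points are repelling~\cite[Theorem~A]{Ma85}. So suppose that $x\in\R/\Z$ has period $q$ under $E$ and multiplier in $(0,1]$. Then $x$ is attracting or parabolic, and the iterates of $E^q$ converge to $x$ uniformly on some open set. By symmetry we may take this set in $\Hp$. On its image under $\Psi$, the iterates of $f^q$ omit $\overline Q$ and converge to $\Psi(x)\in\dee Q$. Hence $\Psi(x)$ lies in the closure of a fixed hole other than $Q$, which is impossible in a carpet.
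\qed

\medskip

Passing to an iterate again, we assume that $E'\ge 3$ on $\R$ for every fixed hole. The inverse $G=E^{-1}$ extends to a strip $\Sigma=\{|\im z|<s\}$, in which $\operatorname{Re}G'>0$ and $|G'|\le1/2$. Thus the \emph{branches}
$$
G_{n,j}(z)=G^n(z+j),\quad n\ge0,\ j\in\Z,
$$
are univalent maps of $\Sigma$ into itself. A point $z\in\Sigma$ belongs to $Y$ if and only if $G_{n,j}(z)$ does.

An expanding analytic circle map is quasisymmetrically conjugate to a linear one, by bounded distortion. So there is an increasing quasisymmetric homeomorphism $\theta$ of $\R$ with
$$
\theta(0)=0,\qquad \theta(x+1)=\theta(x)+1,\qquad \theta\circ E=k\theta.
$$
It descends to a homeomorphism $\theta_Q\:\dee Q\to\R/\Z$. By successive lifting we obtain such a homeomorphism for every hole $Q$ of $J(f)$, so that
$$
\theta_{f(Q)}\circ f=k_Q\,\theta_Q\quad\text{on }\dee Q.
$$
We refer to $\theta$ and $\theta_Q$ as \emph{angles}. A map defined on a peripheral circle is called \emph{internally quasisymmetric} if it is quasisymmetric in the internal coordinates.

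\begin{lemma}\label{L:Int}
Let $Q$ be a hole of $J(f)$.
\begin{itemize}
\item[(a)] If $Q$ is attracting, then $\theta_Q$ is internally quasisymmetric. If $Q$ is also fixed, then $\dee Q$ is a quasicircle.
\item[(b)] If all critical points in the Fatou set have finite orbits, then $e^{-2\pi i\theta_Q}$ extends to a conformal map of $Q$ onto $\D$.
\item[(c)] If $Q$ is parabolic, then $\theta_Q$ is not internally quasisymmetric. Moreover, rotations of $\dee Q$ by non-zero angles tending to $0$ are never internally quasisymmetric with a common $\eta$.
\end{itemize}
\end{lemma}
\no
\emph{Proof.}
(a) If $Q$ is fixed, its Blaschke product has a fixed point in $\D$, and so it is expanding on the unit circle. Therefore $\theta_Q$ is internally quasisymmetric. This property lifts to the other attracting holes. Since $\theta$ is quasisymmetric as well, the welding map of a fixed hole is quasisymmetric, and its boundary is a quasicircle.

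(b) The fixed holes are superattracting, and their B\"ottcher coordinates extend to Riemann maps; see~\cite[Section~3]{BLM16}. The only point of a fixed hole with a finite orbit is then its center. So every iterate that maps $Q$ onto a fixed hole is branched only over the center, and it is a power map in suitable internal coordinates. The claim follows because a homeomorphism of $\R/\Z$ that commutes with $t\mapsto kt$ is an isometry. The minus sign appears because $Q$ lies to the right of the direction of increasing angle.

(c) Suppose first that $Q$ is fixed. Its Blaschke product has a Denjoy--Wolff point on the unit circle. The multiplier there is 1, since the map on the circle is conjugate to $t\mapsto kt$. Measure angles from this point, and let $\ell(t_1,t_2)$ be the length, in the internal coordinate, of the arc between small angles $t_1$ and $t_2$. Then $\ell(0,kt)/\ell(0,t)\to1$, and therefore
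$$
\ell(t,2t)/\ell(0,t)\to0\quad\text{as }t\to0\text{ from either side}.
$$
The last relation lifts to every parabolic hole. The rotation by $2t$ takes the adjacent arcs $[-2t,-t]$ and $[-t,0]$ to $[0,t]$ and $[t,2t]$. The ratio of lengths tends to 0 for the first pair and to $\infty$ for the second. This proves the statement about rotations, which implies the one about $\theta_Q$.
\qed

\medskip

For $x\in\R$ and $r>0$, let $\cP(x,r)$ be the family of holes of $Y$ whose closures meet $\overline B(x,r)$.

\begin{lemma}\label{L:Carl}
If $J(f)$ is thin, then $Y$ has measure zero, and there are $r_0>0$ and $L\ge1$ such that
\begin{equation}\label{E:C1}
\sum_{P\in\cP(x,r)}\diam(P)^2\le L^2r^2,\qquad x\in\R,\ 0<r\le r_0.
\end{equation}
Moreover, for every $\kappa>0$ there is $\delta>0$ such that, for the same $x$ and $r$,
\begin{equation}\label{E:C2}
\sum_{P\in\cP(x,r),\ \diam(P)<\delta r}\diam(P)^2\le\kappa^2r^2.
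\end{equation}
\end{lemma}
\no
\emph{Proof.}
The set $Y$ has measure zero because $\Psi$ is locally conformal in $\Hp$. Choose $s_1\in(0,s/2)$ so that every component of $\Hp\setminus Y$ that meets $\{\im z\le s_1\}$ is a hole contained in $G(\{|\im z|<s/2\})$, and let $r_0=s_1/2$. Given such a hole $P$, apply $E$ until the image no longer meets $\{\im z\le s_1\}$. This happens because each step at least doubles imaginary parts. We conclude that $P=G_{n,j}(P_0)$, where $P_0$ is a hole contained in a fixed rectangle $K=[-A,A]\times[s_1,s/2]$. Thinness gives
$$
\sum_{P_0\subseteq K}\diam(P_0)^2<\infty.
$$

Let $I=G_{n,j}([0,1])$. Below, $C$ denotes various constants that depend only on $f$ and $Y$. By Koebe's theorems,
$$
|I|\diam(P_0)/C\le\diam(P)\le C|I|\diam(P_0),
$$
and every $z\in P$ satisfies $\im z\ge|I|/C$ and $\dist(z,I)\le C|I|$. So if $P\in\cP(x,r)$, then $I\subseteq[x-Cr,x+Cr]$.

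The intervals $G_{n,j}([0,1])$, $j\in\Z$, tile $\R$, and each tiling refines the previous one. By bounded distortion, the lengths of nested tiles decrease geometrically. Hence the tiles $I\subseteq[x-Cr,x+Cr]$ with $|I|\le t$, taken over all $n$, satisfy
$$
\sum|I|^2=\int\sum_{I\ni y}|I|\,dy\le Crt.
$$
With $t$ comparable to $r$ this gives~\eqref{E:C1}. If $\diam(P)<\delta r$, then either $|I|\le\sqrt\delta\, r$ or $\diam(P_0)\le C\sqrt\delta$. The sum in~\eqref{E:C2} is thus at most
$$
Cr^2\bigg(\sqrt\delta+\sum_{P_0\subseteq K,\ \diam(P_0)\le C\sqrt\delta}\diam(P_0)^2\bigg),
$$
and the expression in parentheses tends to 0 with $\delta$.
\qed

\section{Calculus on thin carpets}\label{S:Calc}

\no
This section provides a removability statement and two estimates for the oscillations of a function on holes. All that we need from the measure zero assumption is contained in the first lemma, a variant of the usual covering proof of absolute continuity on lines. We denote one-dimensional Hausdorff measure by $\cH^1$.

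Let $X\subseteq\C$ be compact. A \emph{test function} on $X$ is a finite sum of functions $v\circ h$, where $h\:X\to\C$ is a quasisymmetric embedding and $v\:\C\to\R$ is Lipschitz.

\begin{lemma}\label{L:Null}
Let $X\subseteq\C$ be a compact set of measure zero.
\begin{itemize}
\item[(a)] If $u$ is a test function on $X$, then $\cH^1(u^{-1}(t))=0$ for almost every $t\in\R$.
\item[(b)] If $h\:X\to\C$ is a quasisymmetric embedding, then $\cH^1(h(X\cap\ell))=0$ for almost every line $\ell$ parallel to a coordinate axis.
\end{itemize}
\end{lemma}
\no
\emph{Proof.}
Let $z_1,\dots,z_m$ be a maximal $\delta$-separated set in $X$, and let $X_i=X\cap\overline B(z_i,\delta)$. Since $X$ has measure zero, $m\delta^2\to0$ as $\delta\to0$. Let $h$ be $\eta$-quasisymmetric and $d_i=\diam(h(X_i))$. For $j\ne i$ we have $d_i\le2\eta(1)|h(z_i)-h(z_j)|$. So the discs $B(h(z_i),d_i/(4\eta(1)))$ are disjoint, and $\sum d_i^2$ is bounded independently of $\delta$. The Cauchy--Schwarz inequality gives
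$$
\sum_i\delta\, d_i\to0\quad\text{as }\delta\to0.
$$

The one-dimensional Hausdorff content of $u^{-1}(t)$ is at most $2\delta$ times the number of $i$ with $t\in u(X_i)$. The integral of this bound in $t$ is at most $\sum2\delta\diam(u(X_i))$, which tends to 0. Fatou's lemma gives (a). Likewise, the content of $h(X\cap\ell)$ is at most the sum of those $d_i$ for which $X_i$ meets $\ell$. The integral of this bound over parallel lines is at most $\sum2\delta d_i$, and (b) follows.
\qed

\medskip

\begin{corollary}\label{C:Rem}
Let $X\subseteq\C$ be a compact set of measure zero, and let $\Xi$ be a continuous injective map of a domain $W\subseteq\hC$ into $\hC$. Assume that $\Xi$ is locally quasisymmetric on $X\cap W$, and conformal or anticonformal on each component of $W\setminus X$. Then $\Xi$ is conformal or anticonformal in $W$.
\end{corollary}
\no
\emph{Proof.}
The map $\Xi$ is a homeomorphism onto a domain, and we may assume that it preserves orientation. We work in a small disc where it is bounded. By injectivity, $\Xi'$ is square integrable off $X$. By Lemma~\ref{L:Null}(b), for every segment $[a,b]$ of almost every horizontal or vertical line we have
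$$
|\Xi(b)-\Xi(a)|\le\cH^1(\Xi([a,b]))\le\int_{[a,b]\setminus X}|\Xi'|\,|dz|.
$$
Thus $\Xi\in W^{1,2}_{\rm loc}$ and $\bar\dee\,\Xi=0$ almost everywhere. Weyl's lemma applies.
\qed

\medskip

For the rest of this section $Y$ is a collar of a thin Julia set, and $r_0$ and $L$ are as in Lemma~\ref{L:Carl}. We set $\lambda=2(1+L)$. By~\eqref{E:C1}, the holes in $\cP(x,r)$ lie in $\overline B(x,\lambda r/2)$. For a continuous real function $u$ we write
$$
\osc_Pu=\max_{\dee P}u-\min_{\dee P}u,\qquad \|u\|^2=\sum_P(\osc_Pu)^2,
$$
where the sum is over the holes whose boundaries lie in the domain of $u$.

\begin{lemma}\label{L:Low}
There is an absolute constant $c>0$ with the following property. Let $x\in\R$ and $r\le r_0$, and let $A_0,A_1\subseteq Y\cap\overline B(x,r)$ be continua. If $u$ is a test function on $Y\cap\overline B(x,\lambda r)$ with $u=0$ on $A_0$ and $u=1$ on $A_1$, then
$$
c\min\{\diam(A_0),\diam(A_1)\}\le\sum_{P\in\cP(x,r)}\diam(P)\osc_Pu\le Lr\|u\|.
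$$
\end{lemma}
\no
\emph{Proof.}
The second inequality follows from~\eqref{E:C1}. For the first, extend $u$ continuously into each $P\in\cP(x,r)$, with values in the interval $u(\dee P)$. As the diameters of the holes tend to 0, this defines a continuous function on the half-disc $D=\overline B(x,r)\cap\overline\Hp$.

For $0<t<1$, the level set $\{u=t\}$ separates $A_0$ from $A_1$ in $D$. Since $D$ is unicoherent and locally connected, one of its components $Z_t$ does so too~\cite[\S57]{Ku68}. We claim that
$$
\diam(Z_t)\ge c\min\{\diam(A_0),\diam(A_1)\}.
$$
After a bi-Lipschitz change of variables we may take $D$ to be a round disc. Let $B$ be a closed disc of radius $\diam(Z_t)$ that contains $Z_t$. Then $D\setminus B$ is connected, so $B$ contains $A_0$ or $A_1$. This proves the claim.

By Lemma~\ref{L:Null}(a), we have $\cH^1(Z_t\cap Y)=0$ for almost every $t$. For such $t$, projecting the continuum $Z_t$ to a line gives
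$$
\diam(Z_t)\le\sum_{P\in\cP(x,r),\ t\in u(\dee P)}\diam(P).
$$
It remains to integrate over $t\in(0,1)$.
\qed

\medskip

For $x\in\R$ and $2\rho\le r_0$, let $v_{x,\rho}$ be a $1/\rho$-Lipschitz function on $\C$ that equals 1 on $\overline B(x,\rho)$ and 0 outside $B(x,2\rho)$. By~\eqref{E:C1},
\begin{equation}\label{E:Bump}
\|v_{x,\rho}\|\le2L.
\end{equation}

\begin{lemma}\label{L:Up}
For every $\kappa>0$ there is $\Lambda>1$ with the following property. If $x\in\R$ and $0<\Lambda r\le r_0$, then there is a Lipschitz function $v$ on $\C$ that equals $1$ on $\overline B(x,r)$, vanishes outside $B(x,\Lambda r)$, and satisfies $\|v\|\le\kappa$.
\end{lemma}
\no
\emph{Proof.}
Let $v$ be the average of the functions $v_{x,\lambda^ir}$, $0\le i<n$, and let $\Lambda=\lambda^n$. A hole on which $v_{x,\rho}$ has non-zero oscillation lies in $\overline B(x,\lambda\rho)$. So at most one of the $n$ functions oscillates on any given hole, and $\|v\|\le2L/\sqrt n$. We take $n$ large.
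\qed

\section{Local uniqueness on peripheral circles}\label{S:Locuniq}

\no
Here we show that quasisymmetric maps are affine in angles. Throughout, $f$ and $g$ are carpet maps and $J(f)$ is thin. We let $Y$ and $\tilde Y$ be collars for $f$ and $g$, and we mark all objects associated with $\tilde Y$ by a tilde.

A \emph{collar map} is a locally quasisymmetric homeomorphism between open subsets of two collars, under which real points correspond to real points. By Lemma~\ref{L:Top}, if the boundary of a hole $P$ lies in the domain of a collar map $h$, then its image bounds a hole. We denote this hole by $h(P)$. Distinct holes have distinct images, and so
\begin{equation}\label{E:Inv}
\|v\circ h\|\le\|v\|.
\end{equation}
The distortion of $h$ does not enter this inequality, which is why we can apply it to iterates.

\begin{theorem}\label{T:Un}
For every $\eta$ there is $\epsilon>0$ with the following property. Let $p\in\R$ and $0<R\le r_0$. Let $h$ be a collar map from $Y$ to itself that is defined and $\eta$-quasisymmetric on $Y\cap\overline B(p,R)$. If $|h(t)-t|\le\epsilon R$ on one of the intervals $[p,p+R]$ and $[p-R,p]$, then $h(p)=p$.
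\end{theorem}
\no
\emph{Proof.}
The two cases are symmetric, and we consider $[p,p+R]$. Suppose that $h(p)\ne p$, and let $T=1/(2\epsilon)$. We will reach a contradiction if $T$ is large enough in terms of $Y$ and $\eta$.

We first find a point where the displacement is almost maximal. Let $x_0=p$. Given $x_i$, let $d_i=|h(x_i)-x_i|$, and choose $x_{i+1}\in[x_i,x_i+Td_i]$ with $d_{i+1}>2d_i$ if there is such a point. By induction,
$$
x_i+Td_i\le p+T(d_0+\dots+d_i)\le p+2Td_i\le p+R.
$$
Since $d_i\le\epsilon R$, the process stops, say at a point $x$ with displacement $d>0$. We change variables by $z\mapsto(z-x)/d$ and keep the notation $Y$ and $h$. The estimates~\eqref{E:C1} and~\eqref{E:C2}, and those of Section~\ref{S:Calc}, now hold with the same constants and with $T$ in place of $r_0$. The map $h$ is $\eta$-quasisymmetric on $Y\cap\overline B(0,T)$, and
$$
|h(0)|=1,\qquad |h(t)-t|\le2\quad\text{for }0\le t\le T.
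$$
In particular, $h$ is increasing on $[-T,T]$. Comparing $z$ with the real point $|z|$, we get $|h(z)|\le1+\eta(1)(|z|+3)$. So any prescribed number of iterates of $h$ are defined and quasisymmetric on any prescribed bounded part of $Y$, once $T$ is large. All radii and all numbers of iterates used below are bounded in terms of the constants in Lemma~\ref{L:Carl} alone.

Next we find a periodic hole. Let $\delta$ correspond to $\kappa=c/(32L)$ in~\eqref{E:C2}. Choose $N\in\N$ with
\begin{equation}\label{E:N}
\frac{2L}{\sqrt N}<\frac{c\delta}{16L^2},
\end{equation}
and let $r=16N$ and $v=v_{0,6N}$. On $Y\cap\overline B(0,\lambda r)$ we consider the test function
$$
u=\frac1N\sum_{j=0}^{N-1}v\circ h^j.
$$
For $j<N$, the iterate $h^j$ maps $[2N,4N]$ into $[0,6N]$, and $[14N,16N]$ into $[12N,18N]$. Thus $u=1$ on $[2N,4N]$ and $u=0$ on $[14N,16N]$. Lemma~\ref{L:Low} gives
$$
\sum_{P\in\cP(0,r)}\diam(P)\osc_Pu\ge cr/8.
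$$
By~\eqref{E:Bump} and~\eqref{E:Inv} we have $\|u\|\le2L$. Hence the holes with $\diam(P)<\delta r$ contribute at most $2L\kappa r=cr/16$ to this sum. The diameters of the remaining holes add up to at most $L^2r/\delta$. So there is $P\in\cP(0,r)$ with
$$
\diam(P)\ge\delta r,\qquad \osc_Pu\ge\frac{c\delta}{16L^2}.
$$
If the holes $h^j(P)$, $0\le j<N$, were distinct, we would have
$$
\osc_Pu\le\frac1N\sum_{j=0}^{N-1}\osc_{h^j(P)}v\le\frac{\|v\|}{\sqrt N}\le\frac{2L}{\sqrt N},
$$
contrary to~\eqref{E:N}. As $h$ is injective, $h^q(P)=P$ for some $q$ with $1\le q<N$. The hole $P$ lies in $\overline B(0,\lambda r)$. By~\eqref{E:C1}, its distance from $\R$ is at least $b=\delta r/L$.

Finally, let $I$ be the interval with end points $0$ and $h(0)$. It has length 1. By Lemma~\ref{L:Low}, every test function $u_1$ on $Y\cap\overline B(0,\lambda^2r)$ that equals 1 on $I$ and 0 on $\dee P$ satisfies
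\begin{equation}\label{E:Cap}
\|u_1\|\ge2\kappa_0,\quad\text{where}\quad\kappa_0=\frac{c\min\{1,\delta r\}}{2L\lambda r}.
\end{equation}
Let $\Lambda$ correspond to $\kappa_0$ in Lemma~\ref{L:Up}, and let $\sigma=b/\Lambda$ and $R_1=\Lambda\lambda r$. Since $h$ is increasing, the intervals $h^n(I)$ have disjoint interiors. At most $2R_1/\sigma+2$ of them meet $[-R_1,R_1]$ and have length at least $\sigma$. So there is a multiple $n$ of $q$, with $n\le N(2R_1/\sigma+3)$, such that $h^n(I)$ is either shorter than $\sigma$ or disjoint from $[-R_1,R_1]$.

In the first case we apply Lemma~\ref{L:Up} at an end point of $h^n(I)$, with radius $\sigma$. In the second case we apply it at 0, with radius $\lambda r$, and subtract the resulting function from 1. In both cases we obtain a Lipschitz function $v_1$ that equals 1 on $h^n(I)$ and 0 on $\dee P$, and satisfies $\|v_1\|\le\kappa_0$. Since $h^n(P)=P$, the test function $u_1=v_1\circ h^n$ equals 1 on $I$ and 0 on $\dee P$. By~\eqref{E:Inv} it satisfies $\|u_1\|\le\kappa_0$. This contradicts~\eqref{E:Cap}.
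\qed

\medskip

\begin{corollary}\label{C:Un}
Let $\xi_1$ and $\xi_2$ be collar maps from $Y$ to $\tilde Y$ whose domains contain an open interval $\Delta\subseteq\R$. If they agree on a non-degenerate subinterval, then they agree on $\Delta$.
\end{corollary}
\no
\emph{Proof.}
Otherwise a maximal interval of agreement has an end point $p\in\Delta$, say the left one. For small $R$, the map $h=\xi_2^{-1}\circ\xi_1$ is quasisymmetric on $Y\cap\overline B(p,2R)$ and is the identity on $[p,p+R]$. By continuity, Theorem~\ref{T:Un} applies to $[p',p'+R]$ for all $p'<p$ close to $p$. So $h$ fixes these points $p'$, which contradicts maximality.
\qed

\medskip

\begin{lemma}\label{L:Fin}
Let $\xi$ be a collar map from $Y$ to $\tilde Y$, defined at $x_0\in\R$. Then there are an open interval $\Delta\ni x_0$ and numbers $\rho>0$ and $n_0$ with the following property. To each branch $F=G_{n,j}$ with $n\ge n_0$ and $F(0)\in\Delta$ one can assign a branch $\tilde F=\tilde G_{m,i}$, so that the maps
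$$
\xi_F=\tilde F^{-1}\circ\xi\circ F
$$
have only finitely many distinct restrictions to $[-\rho,\rho]$.
\end{lemma}
\no
\emph{Proof.}
We may assume that $\xi\:U\to\tilde U$ is quasisymmetric. Let $\Delta$ have compact closure in $U$, and let $X=Y\cap B(0,s/2)$. For large $n_0$ we have $F(X)\subseteq U$, and $d=\diam(\xi(F(X)))$ is as small as we wish. Let $y=\xi(F(0))$. For each $m$, a branch $\tilde F=\tilde G_{m,i}$ sends a point $y_m\in[0,1)$ to $y$. As $m$ grows, $\tilde F'(y_m)$ decreases from 1 to 0, with bounded ratios of consecutive terms. We choose the last $m$ for which $\tilde s\tilde F'(y_m)\ge16d$. By Koebe's theorems, $\tilde F(B(y_m,\tilde s/2))$ contains $B(y,2d)$, and the maps $\xi_F$ are defined and uniformly quasisymmetric on $X$. They satisfy $\xi_F(0)\in[0,1]$, and the diameters of their images are bounded above and below.

The set $F(X)$ contains all points of $Y$ within a fixed multiple of $\diam(F(X))$ from $F(0)$. Since $\xi$ is quasisymmetric and $\tilde U$ is open, $\xi(F(X))$ contains all points of $\tilde Y$ within a fixed multiple of $d$ from $y$. Hence there is $\rho_1>0$, independent of $F$, such that
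$$
\xi_F(X)\supseteq\tilde Y\cap B(\xi_F(0),\rho_1).
$$

The maps $\xi_F$ and their inverses are uniformly equicontinuous. So there is $\rho\in(0,r_0]$ with the following property. If $\xi_{F_1}$ and $\xi_{F_2}$ are close enough in the uniform norm, then $h=\xi_{F_2}^{-1}\circ\xi_{F_1}$ is a collar map defined on $Y\cap B(0,3\rho)$, and it is as close to the identity as we wish. Its distortion function does not depend on $F_1$ and $F_2$. Theorem~\ref{T:Un}, with $R=\rho$, shows that $h$ is then the identity on $[-\rho,\rho]$. By the Arzel\`a--Ascoli theorem the family $\{\xi_F\}$ is totally bounded, and the lemma follows.
\qed

\medskip

\begin{theorem}\label{T:Aff}
Let $\xi$ be a collar map from $Y$ to $\tilde Y$, defined at $x_0\in\R$. Then near $\theta(x_0)$ the function $\phi=\tilde\theta\circ\xi\circ\theta^{-1}$ is affine, with rational coefficients. Moreover, $k^n=\tilde k^l$ for some $n,l\in\N$.
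\end{theorem}
\no
\emph{Proof.}
In angles, the map $\xi_F$ of Lemma~\ref{L:Fin} is
$$
t\mapsto\tilde k^m\phi\big((t+j)/k^n\big)-i.
$$
Let $N_0$ be the number of distinct restrictions in that lemma. For large $n$ there are $N_0+1$ consecutive integers $j$ with $G_{n,j}(0)\in\Delta$, and two of them, $j<j'$, give the same restriction. Setting $a=(j'-j)/k^n$, we obtain integers $m,m',i,i'$ such that
\begin{equation}\label{E:Tr}
\tilde k^m\phi(t)-i=\tilde k^{m'}\phi(t+a)-i'
\end{equation}
on a small interval. The two sides represent the collar maps
$$
z\mapsto\tilde E^m(\xi(z))-i\quad\text{and}\quad z\mapsto\tilde E^{m'}\big(\xi(G^n(E^n(z)+j'-j))\big)-i'.
$$
These are defined near every real point whose angle $t$ satisfies $t,t+a\in\theta(\Delta)$. By Corollary~\ref{C:Un}, equation~\eqref{E:Tr} holds for all such $t$.

As $n\to\infty$ we have $a\to0$. For fixed $t_1<t_2$ in $\theta(\Delta)$ this gives
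$$
\tilde k^{m-m'}=\frac{\phi(t_2+a)-\phi(t_1+a)}{\phi(t_2)-\phi(t_1)}\to1,
$$
and so $m=m'$ for large $n$. Thus $\phi(t+a)-\phi(t)$ is a rational constant for arbitrarily small rational $a>0$. Since $\phi$ is continuous, it is affine on $\theta(\Delta)$, and its slope is rational.

Now choose $t_0\in\theta(\Delta)$ whose denominator is a power of $k$, and consider the branches with $j=k^nt_0$. Two of them, with $n<n'$, give the same restriction. That is, for small $t$,
$$
\tilde k^m\phi(t_0+t/k^n)-i=\tilde k^{m'}\phi(t_0+t/k^{n'})-i'.
$$
Comparing slopes, we get $\tilde k^{m'-m}=k^{n'-n}$, and in particular $m'>m$. Setting $t=0$, we see that $\phi(t_0)$ is rational.
\qed

\medskip

\begin{corollary}\label{C:Aff}
Let $\xi$ be a locally quasisymmetric homeomorphism between open subsets of $J(f)$ and $J(g)$. If $f$ or $g$ has a parabolic cycle, assume that $\xi$ is the restriction of a quasiconformal homeomorphism of $\hC$ that maps $J(f)$ onto $J(g)$. Then, on every peripheral circle, $\xi$ is locally affine in angles, with rational coefficients. If it maps a point of $\dee Q$ to $\dee\tilde Q$, then the degrees of the fixed holes on which $Q$ and $\tilde Q$ land have a common power.
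\end{corollary}
\no
\emph{Proof.}
The iterates of $f$ and $g$ are conformal near each point of a peripheral circle, and they multiply angles by integers. Composing with such iterates and their local inverses, we may assume that $Q$ and $\tilde Q$ are fixed. By Theorem~\ref{T:Aff} and Lemma~\ref{L:Top}, it remains to check that a local lift $\tilde\Psi^{-1}\circ\xi\circ\Psi$ is quasisymmetric near a real point.

If there are no parabolic cycles, then $\dee Q$ and $\dee\tilde Q$ are quasicircles by Lemma~\ref{L:Int}(a). So $\Psi$ and $\tilde\Psi$ are locally quasisymmetric, and so is the lift. Otherwise the lift is quasiconformal in a half-disc and real on its diameter. It extends quasiconformally by reflection, and hence it is locally quasisymmetric.
\qed

\section{Rigidity of quasisymmetric maps}\label{S:Rig}

\no
We now pass from the peripheral circles to the whole Julia set. For this we change the conformal structure in the holes, in the manner of McMullen~\cite{Mc88}.

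Let $f$ be a carpet map. For a hole $Q$, let $M$ be the first critical hole in its orbit, possibly $Q$ itself, and let $\pi_Q\:\overline Q\to\overline M$ be the corresponding iterate of $f$. This is a homeomorphism that is conformal in $Q$ and preserves angles.

Suppose that for each critical hole $M$ we are given an orientation preserving, internally quasisymmetric homeomorphism $\chi_M\:\dee M\to\dee\D$. We extend it to a quasiconformal map of $M$ onto $\D$, and we set $\chi_Q=\chi_M\circ\pi_Q$. The dilatations of these maps are uniformly bounded. By the measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $w_f$ of $\hC$ that fixes $\infty$, has the same Beltrami coefficient as $\chi_Q$ in each hole $Q$, and has Beltrami coefficient 0 on $J(f)$. All the maps $\chi_Q\circ w_f^{-1}$ are conformal. If $Q$ is not critical, then $\chi_Q=\chi_{f(Q)}\circ f$. Hence $w_f\circ f\circ w_f^{-1}$ is meromorphic outside the closures of the finitely many holes $w_f(M)$.

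For attracting holes we always take $\chi_M=e^{-2\pi i\theta_M}$ on $\dee M$, as Lemma~\ref{L:Int}(a) permits. So if $f$ has no parabolic cycles, we may fix $w_f$ once and for all. If all critical points in the Fatou set have finite orbits, Lemma~\ref{L:Int}(b) lets us take $w_f$ to be the identity, and we do so.

\begin{theorem}\label{T:Loc}
Let $f$ and $g$ be carpet maps without parabolic cycles, and assume that $J(f)$ is thin. Let $\xi\:U\to\tilde U$ be a locally quasisymmetric homeomorphism between open subsets of $J(f)$ and $J(g)$. Then near each point of its domain $w_g\circ\xi\circ w_f^{-1}$ is the restriction of a conformal or anticonformal map. If $U=J(f)$ and $\tilde U=J(g)$, it is the restriction of a M\"obius transformation.

In particular, these conclusions hold for $\xi$ itself if all critical points in the Fatou sets of $f$ and $g$ have finite orbits.
\end{theorem}
\no
\emph{Proof.}
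Suppose that $\dee Q\subseteq U$. Then $\xi$ maps $\dee Q$ onto a peripheral circle $\dee\tilde Q$. A locally affine homeomorphism of $\R/\Z$ is an isometry. So by Corollary~\ref{C:Aff}, the map $\chi_{\tilde Q}\circ\xi\circ\chi_Q^{-1}$ is the restriction of a rotation or reflection $\iota$ of $\overline\D$. We extend $\xi$ into $Q$ by $\chi_{\tilde Q}^{-1}\circ\iota\circ\chi_Q$.

Let $p\in U$, and let $W$ be a small disc centered at $p$. Every hole that meets $W$ has its boundary in $U$, except possibly a hole $Q_0$ with $p\in\dee Q_0$. In that case $\xi(p)\in\dee\tilde Q_0$ for some hole $\tilde Q_0$. Near $p$ we use the coordinate $\zeta=(2\pi i)^{-1}\log\chi_{Q_0}$ in $\overline{Q_0}$, and near $\xi(p)$ the analogous one. They take values in $\overline\Hp$, and on the boundary $\xi$ has the form $\zeta\mapsto\alpha\zeta+\beta$ with $\alpha$ and $\beta$ real. We extend $\xi$ into $Q_0\cap W$ by $\alpha\zeta+\beta$ if $\alpha>0$, and by $\alpha\bar\zeta+\beta$ if $\alpha<0$.

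We have defined an extension $\Xi$ of $\xi$ to $W$. It sends distinct holes into distinct holes, so it is injective. It is continuous because the diameters of the holes of both carpets tend to 0. The map $w_g\circ\Xi\circ w_f^{-1}$ is conformal or anticonformal in each hole, and it is locally quasisymmetric on $w_f(J(f)\cap W)$. The set $w_f(J(f))$ has measure zero. Corollary~\ref{C:Rem} gives the first statement. For the second, the same construction applies with $W=\hC$.
\qed

\medskip

The maps $w_f$ and $w_g$ cannot be omitted in general, because quasiconformal deformations in attracting basins produce quasisymmetric maps that are not M\"obius; see~\cite[Section~1.1]{BLM16}.

Let us call a homeomorphism $\xi\:J(f)\to J(g)$ \emph{admissible} if it is quasisymmetric and, in case $f$ or $g$ has a parabolic cycle, it extends to a quasiconformal homeomorphism of $\hC$.

\begin{theorem}\label{T:Dyn}
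Let $f$ and $g$ be carpet maps, assume that $J(f)$ is thin, and let $\xi\:J(f)\to J(g)$ be admissible. Then there are $l,m,n\in\N$ such that
\begin{equation}\label{E:Dyn}
g^{m+l}\circ\xi=g^m\circ\xi\circ f^n\quad\text{on }J(f).
\end{equation}
If $g=f$, then $\xi$ extends to a homeomorphism of $\hC$ that is quasiconformally conjugate to a M\"obius transformation.
\end{theorem}
\no
\emph{Proof.}
We first choose the maps $\chi_M$ for the parabolic critical holes, if there are any. For a hole $Q$ of $J(f)$, let $\dee\tilde Q=\xi(\dee Q)$, and consider
$$
T_Q=\pi_{\tilde Q}\circ\xi\circ\pi_Q^{-1}\:\dee M\to\dee\tilde M.
$$
By Corollary~\ref{C:Aff}, in angles this map has the form $t\mapsto\pm t+b_Q$, with $b_Q$ rational. It extends to a $K$-quasiconformal map of $M$ onto $\tilde M$, with $K$ independent of $Q$. So it is internally quasisymmetric, and Lemma~\ref{L:Int} shows that $M$ is parabolic if and only if $\tilde M$ is.

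There are only finitely many distinct maps $T_Q$ with $Q$ parabolic. Otherwise we could find a sequence of distinct ones with the same $M$, $\tilde M$, and sign, and with $b_Q$ convergent. Composing each with the inverse of the next, we would get non-trivial rotations of $\dee M$ that tend to the identity and have $K^2$-quasiconformal extensions to $M$. Such maps are internally quasisymmetric with a common $\eta$. This contradicts Lemma~\ref{L:Int}(c).

Let $\mathcal T$ be the set of all compositions of these finitely many maps and their inverses. Here we regard the critical holes of $f$ and $g$ as different objects, unless $g=f$. The numbers $b_Q$ have a common denominator, so $\mathcal T$ is finite. Its elements are internally quasisymmetric.

In each class of parabolic critical holes connected by elements of $\mathcal T$ we pick one hole $M$. The elements of $\mathcal T$ that preserve $\dee M$ form a finite group $H$. Identify $\dee M$ with $\R/\Z$ by the internal coordinate. For $T\in H$, let $\hat T$ be a lift to $\R$, and let $\sigma_T=\pm1$ be its degree. The average
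$$
\hat\chi=\frac1{|H|}\sum_{T\in H}\sigma_T\hat T
$$
is an increasing quasisymmetric map with $\hat\chi(x+1)=\hat\chi(x)+1$. For each $T\in H$, the function $\hat\chi\circ\hat T-\sigma_T\hat\chi$ is constant. So $\chi_M=e^{2\pi i\hat\chi}$ conjugates $H$ to a group of isometries. We transport $\chi_M$ to the other holes of the class by elements of $\mathcal T$, taking the complex conjugate if the orientation is reversed.

With these choices, every map $\chi_{\tilde Q}\circ\xi\circ\chi_Q^{-1}$ is an isometry of $\dee\D$. Let $w_f$ and $w_g$ be the resulting homeomorphisms; they coincide if $g=f$. As in the proof of Theorem~\ref{T:Loc}, the map $\xi$ extends to a homeomorphism $\Xi$ of $\hC$ such that $w_g\circ\Xi\circ w_f^{-1}$ is a M\"obius transformation. This proves the last statement.

Next we prove~\eqref{E:Dyn} on one peripheral circle. Let $Q$ be a fixed hole of $f$, of degree $k$. Choose $m_0$ so that $g^{m_0}(\Xi(Q))$ is a fixed hole, of degree $\tilde k$. By Corollary~\ref{C:Aff}, the map $g^{m_0}\circ\xi$ is given on $\dee Q$ by $t\mapsto\alpha t+\beta$, with $\alpha\in\Z$ and $\beta$ rational, and $k^n=\tilde k^l$ for some $n,l\in\N$. The orbit of $\beta$ in $\R/\Z$ under multiplication by $\tilde k$ is finite. After multiplying $n$ and $l$ by the same integer, we therefore have $\tilde k^{m_1+l}\beta=\tilde k^{m_1}\beta$ in $\R/\Z$ for some $m_1\in\N$. Then~\eqref{E:Dyn} holds on $\dee Q$, with $m=m_0+m_1$.

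Finally, consider the continuous maps
$$
w_g\circ g^{m+l}\circ\Xi\circ w_f^{-1}\quad\text{and}\quad w_g\circ g^m\circ\Xi\circ f^n\circ w_f^{-1}.
$$
They are both meromorphic, or both antimeromorphic, in the complement $\Omega$ of finitely many closed holes of $w_f(J(f))$, among which we include $w_f(\overline Q)$. The set $\Omega$ is connected, and the two maps agree on its boundary component $w_f(\dee Q)$. Extending their difference by 0 into $w_f(Q)$ and applying Rad\'o's theorem, we see that they agree in $\Omega$. Since $\overline\Omega$ contains $w_f(J(f))$, this proves~\eqref{E:Dyn}.
\qed

\medskip

\begin{corollary}\label{C:Fin}
If $f$ is a carpet map and $J(f)$ is thin, then the group $\Gamma$ of admissible homeomorphisms of $J(f)$ onto itself is finite.
\end{corollary}
\no
\emph{Proof.}
The group $\Gamma$ acts on the set of holes. Let $\xi\in\Gamma$. Counting preimages in~\eqref{E:Dyn} gives $l=n$, and by induction
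\begin{equation}\label{E:It}
f^{m+jn}\circ\xi=f^m\circ\xi\circ f^{jn},\quad j\in\N.
\end{equation}
Divide the holes into finitely many classes according to the fixed hole on which they land. By~\eqref{E:It}, the group $\Gamma$ permutes these classes. Let $\Gamma_0$ be the subgroup of finite index that preserves the class $\mathcal O$ of a given fixed hole $Q_*$, and let $k=k_{Q_*}$. For $Q\in\mathcal O$ we define
$$
\nu(Q)=\lim_{j\to\infty}k^{-j}\deg(f^j|_Q)>0.
$$
The orbit of $Q$ visits each hole other than $Q_*$ at most once. So if it needs $j$ steps to reach $Q_*$, then $\nu(Q)\le Ck^{-j}$. Thus for every $t>0$ only finitely many holes satisfy $\nu(Q)\ge t$.

Let $\xi\in\Gamma_0$. Comparing the degrees of the two sides of~\eqref{E:It} on $\dee Q$ for large $j$, we get
$$
\nu(\xi(Q))=k^{-m}\deg(f^m|_{\xi(Q_*)})\,\nu(Q),\quad Q\in\mathcal O.
$$
Since $\xi$ permutes $\mathcal O$ and $\nu$ attains its maximum, the constant factor is 1. Hence every hole in $\mathcal O$ has a finite orbit under $\Gamma_0$. A subgroup of finite index therefore preserves three given holes and the orientations of their boundaries. By Theorem~\ref{T:Dyn}, an element of this subgroup is conjugate to an orientation preserving M\"obius transformation that preserves three disjoint closed Jordan domains. It has a fixed point in each of them, and so it is the identity.
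\qed

\section{Applications}\label{S:Appl}

\no
It remains to verify thinness for the classes of maps named in the Introduction. For semi-hyperbolic maps, finer information on the sizes of Fatou components can be found in~\cite{Nt18}. The first criterion below is an estimate of the kind used by Jones and Smirnov~\cite{JS00}.

\begin{lemma}\label{L:Esc}
Let $f$ be a carpet map without parabolic cycles. Let $K$ be a compact, forward invariant subset of the Fatou set, and let $\tau(z)\in[0,\infty]$ be the first time the orbit of $z$ enters $K$. If $\tau^p$ is integrable with respect to spherical area for some $p>1$, then $J(f)$ is thin.
\end{lemma}
\no
\emph{Proof.}
The Julia set has measure zero because $\tau=\infty$ on it. We place $\infty$ in a critical hole and fix Riemann maps $\varphi_M\:\D\to M$ for the critical holes. For any other hole $Q$, define $\pi_Q\:Q\to M$ as in Section~\ref{S:Rig}, and let
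$$
\varphi(z)=\pi_Q^{-1}(\varphi_M(z))=\sum_{j\ge0}a_jz^j.
$$
The orbit of $M$ consists of finitely many holes, on which $f$ acts by Blaschke products. So each step multiplies the distance to the boundary, in the internal coordinates, by at most a constant. As $K$ is compact and forward invariant, this gives
$$
1+\log\frac1{1-|z|}\le C\big(1+\tau(\varphi_M(z))\big)\le C\big(1+\tau(\varphi(z))\big),
$$
with $C$ independent of $Q$. The series $\sum j^{-1}(1+\log j)^{-p}$ converges. By the Cauchy--Schwarz inequality and Parseval's formula,
$$
\begin{aligned}
\diam(Q)^2&\le4\Big(\sum_{j\ge1}|a_j|\Big)^2\le C\sum_{j\ge1}j(1+\log j)^p|a_j|^2\\
&\le C\int_\D|\varphi'(z)|^2\Big(1+\log\frac1{1-|z|}\Big)^pdxdy\le C\int_Q(1+\tau)^p\,dxdy.
\end{aligned}
$$
These holes $Q$ lie in a bounded part of the plane, and we sum over them.
\qed

\medskip

A critical point is \emph{recurrent} if it belongs to its own $\omega$-limit set. We recall Ma\~n\'e's theorem~\cite[Theorem~II]{Ma93}; see also~\cite[Section~2]{QYZ19}. Suppose that $x\in J(f)\subseteq\C$ is not a parabolic periodic point and does not lie in the $\omega$-limit set of a recurrent critical point. Then there are $\rho>0$ and $d\in\N$ such that every component of $f^{-n}(B(x,2\rho))$, $n\ge0$, is a simply connected domain in $\C$ on which $f^n$ has degree at most $d$. It is also shown in~\cite{Ma93} that the boundary of a Siegel disc lies in the $\omega$-limit set of a recurrent critical point.

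\begin{lemma}\label{L:NR}
Let $f$ be a rational map whose Julia set is a carpet. If the $\omega$-limit sets of its recurrent critical points meet no peripheral circle, then $f$ is a carpet map and the diameters of the holes are square-summable.
\end{lemma}
\no
\emph{Proof.}
By the statement just quoted there are no Siegel discs. We place $\infty$ in a periodic hole. Consider the finitely many non-periodic holes $M$ that are critical or are mapped by $f$ to a periodic hole. Every non-periodic hole $Q$ is mapped conformally onto one of them by an iterate $f^n$, $n\ge0$. Let $F\:\overline M\to\overline Q$ be the inverse map.

Ma\~n\'e's theorem applies at every point of $\dee M$. Since $M$ is a Jordan domain, we can divide $\dee M$ into finitely many arcs $\gamma$ with the following property. Each $\gamma$ lies in the closure of a domain $V\subseteq M$, and $\overline V$ lies in a disc $B(x,\rho)$ as above. We fix a round disc $B\subseteq V$.

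Let $W\subseteq W'$ be the components of $f^{-n}(B(x,\rho))$ and $f^{-n}(B(x,2\rho))$ that contain $F(\overline V)$. The hyperbolic diameter of $W$ in $W'$ is bounded in terms of $d$; see~\cite[Lemma~2.2]{CJY94}. By the Schwarz--Pick lemma, the component $F(B)$ of $f^{-n}(B)$ contains a hyperbolic disc of $W'$ of definite radius. Koebe's distortion theorem now gives
$$
\diam(F(\gamma))^2\le\diam(W)^2\le C\,{\rm area}(F(B))\le C\,{\rm area}(Q),
$$
with $C$ independent of $Q$. The number of arcs $\gamma$ is fixed, so $\diam(Q)^2$ is at most a constant multiple of the area of $Q$. The lemma follows.
\qed

\medskip

A rational map $f$ is \emph{topological Collet--Eckmann} if and only if there are $\rho>0$ and $\mu<1$ such that every component of $f^{-n}(B(x,\rho))$, for $x\in J(f)$ and $n\in\N$, has diameter at most $\mu^n$; see~\cite{PRS03}. Such a map has no parabolic cycles and no Siegel discs.

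\begin{theorem}\label{T:Cl}
Let $f$ be a rational map whose Julia set is a carpet. Assume one of the following:
\begin{itemize}
\item[(a)] $f$ is topological Collet--Eckmann;
\item[(b)] $J(f)$ contains no recurrent critical point;
\item[(c)] $J(f)$ has measure zero, and the $\omega$-limit sets of the recurrent critical points meet no peripheral circle.
\end{itemize}
Then $f$ is a carpet map and $J(f)$ is thin, so the results of Section~\ref{S:Rig} apply. In particular, the quasiconformal homeomorphisms of $\hC$ that preserve $J(f)$ induce a finite group on $J(f)$. If $f$ has no parabolic cycles, the group of all quasisymmetric homeomorphisms of $J(f)$ is finite.
\end{theorem}
\no
\emph{Proof.}
Case (c) is Lemma~\ref{L:NR}. In case (b) the Julia set is porous~\cite{PU01}, so it has measure zero, and (c) holds.

In case (a), let $K$ be a compact, forward invariant neighborhood of the attracting cycles in the Fatou set. There is $n_1$ such that all points at distance at least $\rho$ from $J(f)$ enter $K$ within $n_1$ steps. So if $\tau(z)>n+n_1$, then $f^n(z)$ is within $\rho$ of $J(f)$, and hence $\dist(z,J(f))\le\mu^n$. The upper box dimension of $J(f)$ is less than two~\cite{PR98, PU01}. Therefore the area of $\{\tau>n\}$ decays exponentially, and Lemma~\ref{L:Esc} applies.

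The statements about groups follow from Corollary~\ref{C:Fin}.
\qed

\end{document}
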